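\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator*{\osc}{osc}

\title[The weak Harnack inequality without iteration]
{The weak Harnack inequality for parabolic nonlocal operators without iteration}
\author{Claude}
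\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the weak Harnack inequality of Felsinger and Kassmann
for parabolic nonlocal operators of order $\alpha\in(\alpha_0,2)$, with a
constant independent of $\alpha$. It consists of two ordinary differential
inequalities and a duality argument, and it uses neither Moser or De Giorgi
iteration nor upper bounds for a heat kernel. Their H\"older estimate follows,
without their additional moment condition on the kernel.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge1$, let $\Omega\subset\R^d$ be a bounded domain and let $I\subset\R$ be
a bounded open interval. We consider the equation
\begin{equation}\label{eq:pde}
 \partial_t u-Lu=f\quad\text{in }I\times\Omega,\qquad
 Lu(t,x)=\operatorname{p.v.}\int_{\R^d}[u(t,y)-u(t,x)]\,k_t(x,y)\dd y .
\end{equation}
The kernels are those of Felsinger and Kassmann \cite{FK}. Thus
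$k_t(x,y)=a(t,x,y)k_0(x,y)$, where $k_0\colon\R^d\times\R^d\to[0,\infty)$ and
$a\colon\R\times\R^d\times\R^d\to[\frac12,1]$ are measurable and symmetric in
$x,y$. Given $\alpha_0\in(0,2)$ and $\Lambda\ge1$, we write
$k\in\cK(\alpha_0,\Lambda)$ if, for some $\alpha\in(\alpha_0,2)$, all balls
$B=B_\rho(x_0)$ with $0<\rho<2$ and all $v\in H^{\alpha/2}(B)$,
\begin{equation}\tag{K$_1$}\label{K1}
 \rho^{-2}\int_{|x_0-y|\le\rho}|x_0-y|^2k_0(x_0,y)\dd y
 +\int_{|x_0-y|>\rho}k_0(x_0,y)\dd y\le\Lambda\rho^{-\alpha}
\end{equation}
and
\begin{equation}\tag{K$_2$}\label{K2}
\begin{split}
 \Lambda^{-1}\iint_{B\times B}[v(x)-v(y)]^2k_0(x,y)\dd x\dd y
 &\le(2-\alpha)\iint_{B\times B}\frac{[v(x)-v(y)]^2}{|x-y|^{d+\alpha}}\dd x\dd y\\
 &\le\Lambda\iint_{B\times B}[v(x)-v(y)]^2k_0(x,y)\dd x\dd y .
\end{split}
\end{equation}
These conditions give no pointwise lower bound. For instance, $k_0(x,y)$ may
vanish whenever $x-y$ lies outside a fixed double cone.

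The purpose of this note is a simpler proof of the main results of \cite{FK},
which read as follows.

\begin{thm}[Weak Harnack inequality]\label{thm:harnack}
Let $k\in\cK(\alpha_0,\Lambda)$. Suppose that $u$ is a supersolution of
\eqref{eq:pde} in $Q=(-1,1)\times B_2$ and that $u\ge0$ in $(-1,1)\times\R^d$.
Then
\begin{equation}\tag{HI}\label{HI}
 \norm{u}_{L^1(U_\ominus)}\le C\Bigl(\inf_{U_\oplus}u+\norm{f}_{L^\infty(Q)}\Bigr),
\end{equation}
where $U_\ominus=(-1,-1+2^{-\alpha})\times B_{1/2}$,
$U_\oplus=(1-2^{-\alpha},1)\times B_{1/2}$ and $C=C(d,\alpha_0,\Lambda)$.
\end{thm}

\begin{thm}[H\"older regularity]\label{thm:hoelder}
There is $\beta=\beta(d,\alpha_0,\Lambda)\in(0,1)$ with the following property.
If $k\in\cK(\alpha_0,\Lambda)$, if $u$ solves \eqref{eq:pde} with $f=0$ in
$Q=I\times\Omega$, and if $Q'\Subset Q$, then, after a change of $u$ on a null
set,
\begin{equation}\tag{HC}\label{HC}
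 \sup_{(t,x),(s,y)\in Q'}
 \frac{|u(t,x)-u(s,y)|}{\bigl(|x-y|+|t-s|^{1/\alpha}\bigr)^\beta}
 \le\frac{\norm{u}_{L^\infty(I\times\R^d)}}{\eta^\beta}.
\end{equation}
For fixed $d,\alpha_0,\Lambda$, the number $\eta>0$ depends only on $Q$ and $Q'$.
\end{thm}

\begin{rem}\leavevmode
\begin{enumerate}
\item No constant depends on $\alpha$. All $d\ge1$ and all
$\alpha\in(\alpha_0,2)$ are treated by one argument.
\item The proof gives \eqref{HI} with the larger quantity
$\sup_{-1<t<-1+2^{-\alpha}}\norm{u(t)}_{L^1(B_{1/2})}$ on the left, see
\eqref{eq:slices}.
\item In \cite{FK}, Theorem \ref{thm:hoelder} carries a further hypothesis
(K$_3$), a moment condition on $k_0$ at infinity. It is not needed here.
\end{enumerate}
\end{rem}

Three methods are known for results of this kind. The proof in \cite{FK} follows
Moser \cite{Mos}. It combines an iteration for negative powers of $u$, a second
iteration for small positive powers, weak $L^1$ bounds for $\log u$, and the
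lemma of Bombieri and Giusti \cite{BG}, whose proof is a third iteration. Moser's
scheme is also the basis of \cite{KS,Str,KW}.

De Giorgi's method is used in \cite{CCV} for H\"older estimates. Prasad
\cite{Pra} and Liao and Weidner \cite{LW} obtain weak Harnack inequalities by
expansion of positivity, in \cite{LW} with a supremum in time on the left. These
works iterate over level sets and assume pointwise bounds on the kernel.

The third method, to which our proof belongs, is that of Nash \cite{Nash} and of
Fabes and Stroock \cite{FS}. Komatsu \cite{Kom} carried Nash's ideas over to
nonlocal operators. The closest predecessor of this note is the work of Barlow,
Bass, Chen and Kassmann \cite[Theorem 1.3]{BBCK}, who bound the Dirichlet heat
kernel of a ball from below for a class of time-independent kernels. For
time-independent Dirichlet forms, Liu \cite[Theorems 2.1 and 2.2]{Liu} shows that
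a lower bound of this type is equivalent to the weak Harnack inequality and
relates both to Poincar\'e and cut-off inequalities; see also \cite{CKW}. In this
approach the difficulty lies in the lower bound. In \cite{BBCK} it is reached by
way of the construction of the heat kernel, on- and off-diagonal upper bounds,
exit time estimates and an approximation of the jump kernel.

Our contribution is a direct proof of the lower bound which needs none of this
preparation. Let $w\ge0$ solve the Dirichlet problem in $B_1$, starting from unit
mass in $B_{1/2}$. There are three steps.
\begin{enumerate}
\item For $p$ slightly larger than $1$, the $L^p$ norm of $w$ falls to a
universal level before half of the mass can escape
(Proposition \ref{prop:mass}). This replaces all upper bounds and exit time
estimates.
\item A logarithmic test function then shows that $w>\eps$ on all but a small
part of $(0,2)\times B_{1/2}$ (Proposition \ref{prop:log}).
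\item The same holds for the time-reversed equation. The two sets of positivity
overlap, and by duality this is a pointwise lower bound for $w$
(Proposition \ref{prop:lower}).
\end{enumerate}
Theorem \ref{thm:harnack} follows by comparison. The only substantial result
quoted without proof is Lions' existence theorem for linear evolution equations.

The individual devices have classical sources. Step (1) is a local variant of
Nash's moment bound \cite{Nash}, in which the transport of mass is controlled by
the square root of a dissipation. We use a power in place of the entropy and stop
when the norm reaches a given level. The regularized logarithm in step (2) is
also Nash's. Playing $\log(1/\eps)$ against its square is familiar from
Kruzhkov's approach to growth lemmas, for which see \cite{GI}. Step (3) is a
space-time form of the Chapman--Kolmogorov argument in \cite{FS}. The passage
from Theorem \ref{thm:harnack} to Theorem \ref{thm:hoelder} is the usual
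induction over scales, cf.\ \cite{Sil} and \cite[Section 6]{FK}.

Section \ref{sec:prelim} collects definitions and elementary tools. The three
steps occupy Sections \ref{sec:mass}, \ref{sec:log} and \ref{sec:harnack}, and
Theorem \ref{thm:hoelder} is proved in Section \ref{sec:hoelder}.
Appendix \ref{sec:app} contains the routine proofs of a chain rule and of the
comparison principle.

\section{Preliminaries}\label{sec:prelim}

From now on $k\in\cK(\alpha_0,\Lambda)$. The letters $c,C,C_1,\dots$ stand for
positive constants that depend only on $d,\alpha_0,\Lambda$, unless a further
dependence is stated. We write $B_r=B_r(0)$, $a\wedge b=\min(a,b)$,
$a\vee b=\max(a,b)$ and $a^\pm=(\pm a)\vee0$. Infima, suprema and oscillations of
measurable functions are essential ones. The norm of $H^{\alpha/2}(\Omega)$ is
given by
\[
 \norm{v}^2_{H^{\alpha/2}(\Omega)}=\norm{v}^2_{L^2(\Omega)}
 +(2-\alpha)\iint_{\Omega\times\Omega}\frac{[v(x)-v(y)]^2}{|x-y|^{d+\alpha}}\dd x\dd y,
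\]
and $H_0^{\alpha/2}(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in
$H^{\alpha/2}(\R^d)$.

\subsection{Weak solutions and the Dirichlet problem}
We keep the notion of solution from \cite{FK}, which is based on the
form\footnote{As in \cite{FK}, a factor $\frac12$ is left out. Restoring it
amounts to replacing $k_0$ by $k_0/2$ and $\Lambda$ by $2\Lambda$.}
\[
 \cE_t(v,\phi)=\iint_{\R^d\times\R^d}[v(x)-v(y)][\phi(x)-\phi(y)]\,k_t(x,y)\dd x\dd y .
\]

\begin{defi}
Let $f\in L^\infty(I\times\Omega)$. A bounded function $u$ on $I\times\R^d$ is a
\emph{supersolution} of \eqref{eq:pde} in $I\times\Omega$ if
$u\in C(I;L^2_{loc}(\Omega))\cap L^2_{loc}(I;H^{\alpha/2}_{loc}(\Omega))$ and
\begin{equation}\label{eq:weak}
 \Bigl[\int_{\Omega'}u\phi\dd x\Bigr]_{t_1}^{t_2}
 -\int_{t_1}^{t_2}\!\!\int_{\Omega'}u\,\partial_t\phi\dd x\dd t
 +\int_{t_1}^{t_2}\cE_t(u,\phi)\dd t
 \ge\int_{t_1}^{t_2}\!\!\int_{\Omega'}f\phi\dd x\dd t
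\end{equation}
whenever $\Omega'\Subset\Omega$, $[t_1,t_2]\subset I$ and
$0\le\phi\in H^1_{loc}(I;L^2(\Omega'))\cap L^2_{loc}(I;H_0^{\alpha/2}(\Omega'))$.
It is a \emph{solution} if equality always holds.
\end{defi}

Let $V$ be the space of functions in $H^{\alpha/2}(\R^d)$ that vanish outside
$B_1$. We give it the norm of $H^{\alpha/2}(B_{3/2})$, which on $V$ is equivalent
to that of $H^{\alpha/2}(\R^d)$. The space $V$ is dense in $L^2(B_1)$, and
mollification shows that $V\subset H_0^{\alpha/2}(B_{3/2})$. Using \eqref{K2} on
$B_{3/2}\times B_{3/2}$ and \eqref{K1} with $\rho=\frac12$ on the complement, we
find for $\phi\in V$
\begin{equation}\label{eq:form}
\begin{gathered}
 |\cE_t(z,\phi)|\le C\bigl(\norm{z}_{H^{\alpha/2}(B_{3/2})}
   +\norm{z}_{L^\infty(\R^d\setminus B_{3/2})}\bigr)\norm{\phi}_V,\\
 \cE_t(\phi,\phi)+\norm{\phi}_{L^2}^2\ge c\norm{\phi}_V^2 .
\end{gathered}
\end{equation}
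So the forms $\cE_t$ are measurable in $t$, uniformly bounded on $V$, and
uniformly coercive up to the $L^2$ norm. For such forms Lions' theorem
\cite[Chapter XVIII]{DL} states that for each $g\in L^2(B_1)$ there is a unique
$w\in\cX:=L^2(0,2;V)\cap H^1(0,2;V')$ with
\begin{equation}\label{eq:dirichlet}
 w(0)=g,\qquad\langle w'(t),\phi\rangle+\cE_t(w(t),\phi)=0
 \quad\text{for a.e.\ }t\text{ and all }\phi\in V .
\end{equation}
We call $w$ the \emph{Dirichlet solution} with datum $g$. We also recall from
\cite{DL} that $\cX$ embeds in $C([0,2];L^2(B_1))$, that $C^1([0,2];V)$ is dense
in $\cX$, and that consequently, for $w_1,w_2\in\cX$, the function
$t\mapsto\int w_1w_2\dd x$ is absolutely continuous with derivative
$\langle w_1',w_2\rangle+\langle w_2',w_1\rangle$. The same holds on any other
bounded time interval. The next two lemmas are standard and are proved in
Appendix \ref{sec:app}.

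\begin{lem}[Chain rule]\label{lem:chain}
Let $w$ be a Dirichlet solution, let $\Phi\in C^1(\R)$ have a Lipschitz
derivative, and let $\chi\colon\R^d\to\R$ be bounded and Lipschitz. Suppose that
$\Phi'(0)=0$ or that $\chi=0$ outside $B_1$. Then
$t\mapsto\int_{B_1}\chi\,\Phi(w)\dd x$ is absolutely continuous on $[0,2]$ with
derivative $-\cE_t(w,\chi\,\Phi'(w))$.
\end{lem}

\begin{lem}[Comparison]\label{lem:comparison}
Let $u$ be as in Theorem \ref{thm:harnack} and let $-1<t_0<t_0+T<1$. If $w$ is a
Dirichlet solution for the kernel $k_{t_0+t}$ with $w(0)\le u(t_0)$ in $B_1$,
then $w(T)\le u(t_0+T)+T\norm{f}_{L^\infty(Q)}$ a.e.\ in $B_1$.
\end{lem}

We call a Dirichlet solution \emph{normalized} if its datum is nonnegative,
vanishes outside $B_{1/2}$ and has integral $1$. In this case
\begin{equation}\label{eq:markov}
 w(t)\ge0\quad\text{and}\quad\int w(t)\dd x\le1\qquad\text{for }0\le t\le2 .
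\end{equation}
Indeed, if $\Phi$ in Lemma \ref{lem:chain} is convex with $\Phi'(0)=0$, then
$\int_{B_1}\Phi(w)\dd x$ is nonincreasing. Take $\Phi(s)=(s^-)^2$, and then
$\Phi(s)=\sqrt{s^2+\delta}$ with $\delta\searrow0$. In particular, for normalized
$w$ it suffices to specify $\Phi$ on $[0,\infty)$.

\subsection{Poincar\'e inequality and cut-off function}
The following inequality is well known, as is the subdivision argument that
proves it, cf.\ \cite{BBM,Pon}.

\begin{lem}[Poincar\'e inequality]\label{lem:poincare}
If $B$ is a ball of radius $r\le1$ and $v\in H^{\alpha/2}(B)$, then
\[
 \iint_{B\times B}[v(x)-v(y)]^2\dd x\dd y
 \le Cr^{d+\alpha}\iint_{B\times B}[v(x)-v(y)]^2k_t(x,y)\dd x\dd y .
\]
\end{lem}

\begin{proof}
Put $J(h)=\int_{B\cap(B-h)}[v(x+h)-v(x)]^2\dd x$, so that the left-hand side is
$A=\int_{|h|<2r}J(h)\dd h$. Since $B$ is convex, cutting the segment $[x,x+h]$
into $n$ equal parts gives $J(h)\le n^2J(h/n)$. For $0<s<2r$ we take
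$n=\lceil2r/s\rceil\le4r/s$ and obtain
$s^{d+2}A\le(4r)^{d+2}\int_{|h|<s}J(h)\dd h$. Multiply by
$(2-\alpha)s^{-d-\alpha-1}$ and integrate over $0<s<2r$:
\[
 (2r)^{2-\alpha}A\le(4r)^{d+2}\,\frac{2-\alpha}{d+\alpha}
 \int_{\R^d}\frac{J(h)}{|h|^{d+\alpha}}\dd h .
\]
Now use \eqref{K2} and $k_0\le2k_t$.
\end{proof}

We need only one cut-off function, $\psi(x)=1\wedge(2-2|x|)^+$. It equals $1$ on
$B_{1/2}$ and vanishes outside $B_1$. By \eqref{K1} with $\rho=1$,
\begin{equation}\label{eq:cutoff}
 \int_{\R^d}[\psi(x)-\psi(y)]^2k_t(x,y)\dd y\le4\Lambda\quad\text{for all }x,
 \qquad\cE_t(\psi,\psi)\le8\Lambda|B_1| .
\end{equation}
As in \cite{DK}, we may apply Lemma \ref{lem:poincare} to the balls
$\{\psi^2>\lambda\}$ and integrate over $0<\lambda<1$. With
$\Psi(x,y)=\psi^2(x)\wedge\psi^2(y)$ this gives, for $v\in H^{\alpha/2}(B_1)$,
\begin{equation}\label{eq:weighted}
 \iint[v(x)-v(y)]^2\,\Psi(x,y)\dd x\dd y
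 \le C\iint[v(x)-v(y)]^2\,\Psi(x,y)\,k_t(x,y)\dd x\dd y .
\end{equation}

\subsection{Scaling}\label{sec:scaling}
Let $0<r\le1$ and $(t_0,x_0)\in\R^{d+1}$. If $u$ is a supersolution of
\eqref{eq:pde}, then $u(t_0+r^\alpha t,x_0+rx)$ is a supersolution in the
transformed domain, with kernel and right-hand side
\[
 r^{d+\alpha}k_{t_0+r^\alpha t}(x_0+rx,x_0+ry)
 \qquad\text{and}\qquad r^\alpha f(t_0+r^\alpha t,x_0+rx).
\]
Conditions \eqref{K1} and \eqref{K2} for this kernel at radius $\rho$ are those
for $k$ at radius $r\rho$. Hence it lies in $\cK(\alpha_0,\Lambda)$, with the
same $\alpha$. So does the time-reversed kernel $k_{t_0-t}$.

\section{An estimate for the loss of mass}\label{sec:mass}

The datum of a normalized solution may be concentrated on an arbitrarily small
set. We show that the solution spreads out before its mass leaves the ball.

\begin{prop}\label{prop:mass}
For $\sigma\in(0,\frac12]$ there is $\kappa=\kappa(\sigma,d,\alpha_0,\Lambda)>0$
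such that every normalized Dirichlet solution $w$ satisfies
\[
 \int\psi^2\,\bigl(w(\tau)\wedge1\bigr)\dd x\ge\kappa
 \qquad\text{for some }\tau\in[0,\sigma].
\]
\end{prop}

\begin{proof}
Let $p=1+\frac{\alpha_0}{2d}\in(1,2)$ and $W=1+w$. Consider the following
functions of $t$:
\begin{gather*}
 M=\int\psi^2w\dd x,\qquad Y=\int_{B_1}(W^p-pw)\dd x,\\
 D=\iint_{\R^d\times\R^d}\frac{[W(x)-W(y)]^2}{[W(x)\vee W(y)]^{2-p}}\,k_t(x,y)\dd x\dd y .
\end{gather*}
By Lemma \ref{lem:chain}, $M$ and $Y$ are absolutely continuous. We claim that,
for a.e.\ $t$,
\begin{subequations}
\begin{align}
 D&\le-CY',\label{eq:a}\\
 |M'|&\le C\sqrt D,\label{eq:b}\\
 Y&\le C_1\bigl(r^{\alpha_0}D+r^{-\alpha_0/2}\bigr)
 \qquad\text{for all }r\in(0,1].\label{eq:c}
\end{align}
\end{subequations}

Lemma \ref{lem:chain} gives $-Y'=p\,\cE_t(W,W^{p-1})$. Since
$a^{p-1}-b^{p-1}\ge(p-1)a^{p-2}(a-b)$ for $a\ge b>0$, we obtain \eqref{eq:a}.

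Next, $M'=-\cE_t(W,\psi^2)$. As $[W(x)\vee W(y)]^{2-p}\le1+w(x)+w(y)$, the
Cauchy--Schwarz inequality yields
\[
 |M'|^2\le4D\iint[1+w(x)+w(y)]\,[\psi(x)-\psi(y)]^2k_t(x,y)\dd x\dd y .
\]
By \eqref{eq:cutoff} and \eqref{eq:markov} the last integral is at most $C$,
which proves \eqref{eq:b}.

Inequality \eqref{eq:c} is of Nash type, and we derive it from the Poincar\'e
inequality in the usual way, cf.\ \cite{SC}. The function $v=W^{p/2}$ is a
Lipschitz function of $w$. On a ball $B$ of radius $r$,
Lemma \ref{lem:poincare} and Jensen's inequality give
\begin{align*}
 \int_BW^p\dd x
 &=\frac1{2|B|}\iint_{B\times B}[v(x)-v(y)]^2\dd x\dd y
   +\frac1{|B|}\Bigl(\int_Bv\dd x\Bigr)^2\\
 &\le Cr^{\alpha_0}\iint_{B\times B}[v(x)-v(y)]^2k_t(x,y)\dd x\dd y
   +|B|^{1-p}\Bigl(\int_BW\dd x\Bigr)^p .
\end{align*}
Sum over the balls $B$ centred at the points of a maximal $r$-separated subset of
$B_1$. They cover $B_1$, lie in $B_2$, and overlap at most $3^d$ times. The first
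terms add up to at most $Cr^{\alpha_0}D$, because
$a^{p/2}-b^{p/2}\le a^{p/2-1}(a-b)$ for $a\ge b>0$. The second terms add up to at
most $Cr^{-d(p-1)}\bigl(\int_{B_2}W\dd x\bigr)^p\le Cr^{-\alpha_0/2}$, by
\eqref{eq:markov}. This proves \eqref{eq:c}.

At times when $Y\ge2C_1$ we choose $r$ in \eqref{eq:c} so that
$r^{-\alpha_0/2}=Y/(2C_1)$. This gives $D\ge(Y/2C_1)^3\ge1$. By \eqref{eq:b} and
\eqref{eq:a}, almost all such times satisfy
\begin{equation}\label{eq:ode1}
 1+|M'|\le C\sqrt D=C\,\frac{D}{\sqrt D}\le C_2\bigl(Y^{-1/2}\bigr)' .
\end{equation}
Fix $K=2C_1\vee(C_2/\sigma)^2$. Let $\tau$ be the first time in $[0,2]$ at which
$Y\le K$, and let $\tau=2$ if there is none. Since $M(0)=1$, we have
\[
 \tau+|M(\tau)-1|\le C_2K^{-1/2}\le\sigma .
\]
This is trivial if $\tau=0$. Otherwise $Y\ge K$ on $[0,\tau]$, and it follows by
integrating \eqref{eq:ode1}. Hence $\tau\le\sigma$ and $M(\tau)\ge\frac12$. Since
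$\tau<2$, also $\int w(\tau)^p\dd x\le Y(\tau)+p\le K+2$.

Finally, $w\le N(w\wedge1)+N^{1-p}w^p$ for every $N\ge1$, so that
\[
 \tfrac12\le N\int\psi^2\,\bigl(w(\tau)\wedge1\bigr)\dd x+N^{1-p}(K+2).
\]
Choose $N$ such that the last term equals $\frac14$, and put $\kappa=1/(4N)$.
\end{proof}

\section{An estimate for \texorpdfstring{$\log(1+w/\eps)$}{log(1+w/epsilon)}}
\label{sec:log}

We begin with a pointwise form of the standard logarithmic estimate, cf.\
\cite[Proposition 4.9]{BBCK} and \cite[Lemma 4.1]{FK}.

\begin{lem}\label{lem:algebra}
For $a,b>0$ and $s_1,s_2\ge0$,
\[
 (a-b)\Bigl(\frac{s_2^2}{b}-\frac{s_1^2}{a}\Bigr)
 \ge\frac18(s_1\wedge s_2)^2(\log a-\log b)^2-2(s_1-s_2)^2 .
\]
\end{lem}

\begin{proof}
By symmetry we may assume that $a/b=e^{2h}$ with $h\ge0$. The left-hand side
equals $A^2-(s_1-s_2)^2$, where $A=s_2e^h-s_1e^{-h}\ge s_2(1+h)-s_1$. Thus
$0\le s_2h\le A+(s_1-s_2)$, and so $A^2\ge\frac12s_2^2h^2-(s_1-s_2)^2$.
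\end{proof}

\begin{prop}\label{prop:log}
For $\sigma\in(0,\frac12]$ there is $\eps=\eps(\sigma,d,\alpha_0,\Lambda)>0$ such
that every normalized Dirichlet solution $w$ satisfies
\[
 \bigl|\{(t,x)\in(0,2)\times B_{1/2}\colon w(t,x)\le\eps\}\bigr|
 \le2\sigma|B_{1/2}| .
\]
\end{prop}

\begin{proof}
Let $\eps=e^{-\ell}$, where $\ell\ge1$ will be chosen large. Put
\[
 v=\log(1+w/\eps),\qquad G(t)=\int\psi^2v(t)\dd x,\qquad m=\int\psi^2\dd x,
\]
and $E_t=\{y\in B_{1/2}\colon w(t,y)\le\eps\}$. By Lemma \ref{lem:chain},
$G'=-\cE_t\bigl(w,\psi^2/(w+\eps)\bigr)$. We apply Lemma \ref{lem:algebra} with
$a=w(x)+\eps$, $b=w(y)+\eps$, $s_1=\psi(x)$, $s_2=\psi(y)$, and then
\eqref{eq:weighted} and \eqref{eq:cutoff}. The result is
\[
 G'\ge c\iint[v(x)-v(y)]^2\,\Psi(x,y)\dd x\dd y-C_3 .
\]
We keep only the points $y\in E_t$. For these, $\Psi(x,y)=\psi^2(x)$ and
$v(y)\le1$. Hence the Cauchy--Schwarz inequality in $x$ gives
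\begin{equation}\label{eq:ode2}
 G'(t)\ge\frac cm\,|E_t|\,\bigl[(G(t)-m)^+\bigr]^2-C_3\qquad\text{for a.e.\ }t .
\end{equation}

As a function of $w$, the quantity $v$ is concave and increasing, vanishes at
$0$, and exceeds $\ell$ at $1$. So $v\ge\ell\,(w\wedge1)$. Also
$v\le\ell+\log(1+w)\le\ell+w$. With $\tau$ and $\kappa$ from
Proposition \ref{prop:mass}, it follows that
\[
 G(\tau)\ge\kappa\ell,\qquad G(2)\le m\ell+1 .
\]
Let $\kappa\ell\ge2(m+2C_3)$. Since $G'\ge-C_3$, we have $G-m\ge\kappa\ell/2$ on
all of $[\tau,2]$. Integrating \eqref{eq:ode2} over this interval yields
\[
 \int_\tau^2|E_t|\dd t\le\frac{4m\,(m\ell+1+2C_3)}{c\,\kappa^2\ell^2}.
\]
We fix $\ell$ so large that the right-hand side is at most $\sigma|B_{1/2}|$. The
times in $(0,\tau)$ contribute at most another $\sigma|B_{1/2}|$.
\end{proof}

\section{Proof of the weak Harnack inequality}\label{sec:harnack}

Duality turns the bound in measure from Proposition \ref{prop:log} into a
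pointwise bound.

\begin{prop}\label{prop:lower}
For $T_0\in(0,2]$ there is $c_0=c_0(T_0,d,\alpha_0,\Lambda)>0$ with the following
property. If $w$ is a Dirichlet solution whose datum $g\ge0$ vanishes outside
$B_{1/2}$, then
\[
 w(T)\ge c_0\int g\dd x\quad\text{a.e.\ in }B_{1/2},
 \qquad\text{for every }T\in[T_0,2].
\]
\end{prop}

\begin{proof}
By linearity we may assume that $w$ is normalized. Let $\widehat w$ be any
normalized Dirichlet solution for the kernel $k_{T-t}$, and let $\widehat g$ be
its datum. By the symmetry of $\cE_t$, for a.e.\ $t\in(0,T)$,
\[
 \frac{\mathrm d}{\mathrm dt}\int w(t)\,\widehat w(T-t)\dd x
 =-\cE_t\bigl(w(t),\widehat w(T-t)\bigr)+\cE_t\bigl(\widehat w(T-t),w(t)\bigr)=0 .
\]
Apply Proposition \ref{prop:log} with $\sigma=T_0/8$ to $w$ and to $\widehat w$.
Each of the inequalities $w(t,x)>\eps$ and $\widehat w(T-t,x)>\eps$ fails on at
most a quarter of $(0,T)\times B_{1/2}$. Both hold on at least half of this set,
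and therefore
\[
 \int w(T)\,\widehat g\dd x
 =\frac1T\int_0^T\!\!\int w(t)\,\widehat w(T-t)\dd x\dd t
 \ge\tfrac12\eps^2|B_{1/2}|=:c_0 .
\]
The assertion follows, since we may take $\widehat g=|E|^{-1}\mathbf 1_E$ for any
set $E\subset B_{1/2}$ of positive measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
Let $-1<t_0<-1+2^{-\alpha}$ and $1-2^{-\alpha}<t_1<1$. Then $T=t_1-t_0$ lies
between $T_0:=2-2^{1-\alpha_0}>0$ and $2$. Let $w$ be the Dirichlet solution for
the kernel $k_{t_0+t}$ with datum $u(t_0)\mathbf 1_{B_{1/2}}$. By
Proposition \ref{prop:lower} and Lemma \ref{lem:comparison},
\begin{equation}\label{eq:slices}
 c_0\int_{B_{1/2}}u(t_0,y)\dd y\le w(T,x)\le u(t_1,x)+2\norm{f}_{L^\infty(Q)}
 \qquad\text{for a.e.\ }x\in B_{1/2}.
\end{equation}
Take the infimum over $(t_1,x)\in U_\oplus$ and integrate in $t_0$. This gives
\eqref{HI} with $C=2/c_0$.
\end{proof}

\section{Proof of the H\"older estimate}\label{sec:hoelder}

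Write $Q_\ominus(r)=(-r^\alpha,0)\times B_r$. Since
$|U_\ominus|\ge\frac14|B_{1/2}|$, Theorem \ref{thm:harnack} and
Section \ref{sec:scaling} provide $\gamma=\gamma(d,\alpha_0,\Lambda)\in(0,1)$
such that the following holds for $0<r\le1$. If $v$ is a supersolution of
\eqref{eq:pde} in $Z_r=(-2r^\alpha,0)\times B_{2r}$ and $v\ge0$ in
$(-2r^\alpha,0)\times\R^d$, then
\begin{equation}\label{eq:scaled}
 \frac{\gamma}{|U_r|}\int_{U_r}v\dd x\dd t
 \le\inf_{Q_\ominus(r/2)}v+r^\alpha\norm{f}_{L^\infty(Z_r)},
\end{equation}
where $U_r=\bigl(-2r^\alpha,-2r^\alpha+(r/2)^\alpha\bigr)\times B_{r/2}\subset Z_r$.

\begin{thm}[Oscillation decay]\label{thm:osc}
There are $0<\theta<q<1$, depending only on $d,\alpha_0,\Lambda$, such that every
solution $u$ of \eqref{eq:pde} with $f=0$ in $Q_\ominus(R)$, $0<R\le1$, satisfies
\[
 \osc_{Q_\ominus(\theta^nR)}u\le q^n\osc_{(-R^\alpha,0)\times\R^d}u
 \qquad\text{for all }n\in\N_0 .
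\]
\end{thm}

\begin{proof}
Let $q=1-\gamma/2$ and choose $\theta\in(0,\frac18]$ so small that
\[
 (2\theta)^{\alpha_0}\le\frac12\qquad\text{and}\qquad
 32\Lambda\sum_{i\ge1}\bigl(\theta^{\alpha_0}/q\bigr)^i\le\frac\gamma4 .
\]
We may assume that the oscillation of $u$ on $(-R^\alpha,0)\times\R^d$ is $1$.
Put $r_j=\theta^jR$ and $\omega_j=\osc_{Q_\ominus(r_j)}u$, so that
$\omega_0\le1$. Suppose that $\omega_j\le q^j$ for $j\le n$, and set
$r=2r_{n+1}$. By the choice of $\theta$ we have $Z_r\subset Q_\ominus(r_n)$ and
$2r\le r_n/2$.

Let $v$ be either of the functions $u-\inf_{Q_\ominus(r_n)}u$ and
$\sup_{Q_\ominus(r_n)}u-u$. Then $v^-=0$ in $Q_\ominus(r_n)$, and
$v^-\le q^{j}$ in $Q_\ominus(r_j)$ for $j<n$, and $v^-\le1$ in
$(-R^\alpha,0)\times\R^d$. Hence
\[
 v^-(t,y)\le\sum_{j=0}^nq^{j-1}\mathbf 1_{\{|y|\ge r_j\}}
 \qquad\text{a.e.\ in }(-r_n^\alpha,0)\times\R^d .
\]
For a test function $\phi$ supported in $B_{2r}$ we have
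$\cE_t(v^-,\phi)=\int\widetilde f\phi\dd x$, where
\[
 \widetilde f(t,x)=-2\int_{\R^d}v^-(t,y)\,k_t(x,y)\dd y .
\]
So $v^+=v+v^-$ is a solution in $Z_r$ with right-hand side $\widetilde f$. If
$x\in B_{2r}$ and $|y|\ge r_j$ with $j\le n$, then $|x-y|>r_j/2$. Thus \eqref{K1}
gives
\[
 r^\alpha\|\widetilde f\|_{L^\infty(Z_r)}
 \le2\Lambda\sum_{j=0}^nq^{j-1}\bigl(4\theta^{n+1-j}\bigr)^\alpha
 \le32\Lambda\,q^n\sum_{i\ge1}\bigl(\theta^{\alpha_0}/q\bigr)^i
 \le\frac\gamma4\,q^n .
\]
We apply \eqref{eq:scaled} to $v^+$ for both choices of $v$ and add the results.
The two functions sum to $\omega_n$ in $Z_r$, and their infima over
$Q_\ominus(r_{n+1})$ sum to $\omega_n-\omega_{n+1}$. Therefore
$\gamma\omega_n\le\omega_n-\omega_{n+1}+\frac\gamma2q^n$, and
$\omega_{n+1}\le(1-\gamma)q^n+\frac\gamma2q^n=q^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hoelder}]
Define $\beta\in(0,1)$ by $\theta^\beta=q$. Choose $R\in(0,1]$ such that
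$(t-R^{\alpha_0},t+R^{\alpha_0})\times B_R(x)\subset Q$ for all $(t,x)\in Q'$.
Let $(t,x),(s,y)\in Q'$ be distinct Lebesgue points of $u$ with $s\le t$, and put
$\rho=|x-y|+|t-s|^{1/\alpha}$.

If $\rho<R$, choose $n\in\N_0$ with $\theta^{n+1}R\le\rho<\theta^nR$. For $t'>t$
close to $t$, both points lie in the open set $(t',x)+Q_\ominus(\theta^nR)$, and
$(t',x)+Q_\ominus(R)\subset Q$. Since $q^n=\theta^{n\beta}$,
Theorem \ref{thm:osc} yields
\[
 |u(t,x)-u(s,y)|\le2\norm{u}_{L^\infty(I\times\R^d)}
 \Bigl(\frac{\rho}{\theta R}\Bigr)^\beta .
\]
For $\rho\ge R$ this bound is trivial. As $Q'\Subset Q$ is arbitrary, $u$ has a
continuous representative in $Q$, which satisfies \eqref{HC} with
$\eta=2^{-1/\beta}\theta R$.
\end{proof}

\appendix
\section{Regularization in time}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
The map $S(\phi)=\chi\,\Phi'(\phi)$ is Lipschitz on $L^2(B_1)$. By the hypotheses
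it maps $V$ into $V$, and $\norm{S(\phi)}_V\le C_{\chi,\Phi}(1+\norm{\phi}_V)$.
Choose $w_n\in C^1([0,2];V)$ with $w_n\to w$ in $\cX$. For $0\le t_1<t_2\le2$,
\[
 \Bigl[\int_{B_1}\chi\,\Phi(w_n)\dd x\Bigr]_{t_1}^{t_2}
 =\int_{t_1}^{t_2}\langle w_n',S(w_n)\rangle\dd t .
\]
We have $w_n\to w$ in $C([0,2];L^2(B_1))$ and $w_n'\to w'$ in $L^2(0,2;V')$. The
sequence $S(w_n)$ is bounded in $L^2(0,2;V)$ and tends to $S(w)$ in
$L^2((0,2)\times B_1)$, hence weakly in $L^2(0,2;V)$. So the identity holds for
$w$, and \eqref{eq:dirichlet} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comparison}]
Fix $T'$ with $T<T'<1-t_0$. For $0\le t\le T'$ put
\[
 z(t)=w(t)-u(t_0+t)-t\norm{f}_{L^\infty(Q)},\qquad A(t)=\cE_{t_0+t}(z(t),\cdot).
\]
Then $z\in C([0,T'];L^2(B_1))\cap L^2(0,T';H^{\alpha/2}(B_{3/2}))$. Outside $B_1$
the function $z$ is bounded and nonpositive, and $z(0)\le0$ in $B_1$. By
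\eqref{eq:form}, $A\in L^2(0,T';V')$.

For $0<h<T'-T$ let $z_h(t)=\frac1h\int_t^{t+h}z(s)\dd s$ be the Steklov average
of $z$, and define $A_h$ in the same way. Use \eqref{eq:dirichlet} and
\eqref{eq:weak} on a time interval of length $h$, with a time-independent test
function $0\le\phi\in V\subset H_0^{\alpha/2}(B_{3/2})$. Subtracting, we get
\[
 \int_{B_1}\partial_tz_h(t)\,\phi\dd x+\langle A_h(t),\phi\rangle\le0
 \qquad\text{for all }t\in[0,T].
\]
For each $t$ we choose $\phi=z_h(t)^+\in V$, and we integrate in $t$:
\[
 \frac12\Bigl[\int_{B_1}\bigl(z_h(t)^+\bigr)^2\dd x\Bigr]_0^T
 +\int_0^T\langle A_h(t),z_h(t)^+\rangle\dd t\le0 .
\]
As $h\searrow0$, we have $z_h\to z$ in $C([0,T];L^2(B_1))$ and $A_h\to A$ in
$L^2(0,T;V')$. The functions $(z_h)^+$ are bounded in $L^2(0,T;V)$, so they
converge weakly to $z^+$ in this space. Consequently
\[
 \frac12\int_{B_1}\bigl(z(T)^+\bigr)^2\dd x
 \le-\int_0^T\cE_{t_0+t}(z,z^+)\dd t\le0 ,
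\]
because $(a-b)(a^+-b^+)\ge0$ for all $a,b\in\R$.
\end{proof}

\end{document}
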